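\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\norm}{N}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Om{{\mathcal O}}
\def\id#1{{\mathfrak{#1}}}

\begin{document}

\title[Quantum algorithms for values of L-series]
{Quantum algorithms for the values of L-series in the Shimura correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

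\begin{abstract}
The Fourier coefficients of a half integral weight eigenform are governed by special values of quadratic twists. Theta series produce the $D$-th of these in about $|D|^{1/2}$ steps. We give much faster quantum algorithms for Eisenstein series and for elliptic curves with complex multiplication. If there are no Siegel zeros, the rational number $L(1-k,\chi_D)$ can be computed in time polynomial in $k$ and $\log|D|$. For a CM elliptic curve $E/\Q$ given by $n$ bits, the rational number $L(E,1)/\Omega_E$ can be computed in time $\exp O(\sqrt{n\log n})$, and in polynomial time with the help of a table that depends only on $n$. The results on elliptic curves use no unproved hypothesis.
\end{abstract}
\maketitle

\section*{introduction}
The correspondence of Shimura \cite{Sh} attaches a form of integral weight to each eigenform of half integral weight. When the former is an Eisenstein series, Cohen \cite{Co} found the values $L(1-k,\chi_D)$ as coefficients of the latter. For cusp forms, Waldspurger \cite{Wa} found central values of quadratic twists as squares of coefficients. Gross \cite{Gr} made this explicit in prime level by means of ternary theta series, and Pacetti and Tornar\'{\i}a \cite{PT,PT2} did so in level $p^2$.

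A main purpose of these formulas is computation. They give the value at $D$ in time $|D|^{1/2+\epsilon}$, which is exponential in the length of $D$, and we know of no faster published method. Rodriguez Villegas \cite{RV} asked how fast a central value can be computed. He pointed out that class numbers are much easier, because one can calculate in a class group. On a quantum computer, units and (under the generalized Riemann hypothesis) class groups can even be found in polynomial time \cite{Ha,EHKS,BS}. The values $L(-1,\chi_D)$ and $L(E,1)$ measure $K_2$ and the Tate--Shafarevich group, in which no way to calculate is known. Descent tells us whether a small prime $p$ divides their orders, but these orders may have huge prime factors. We determine instead the \emph{residue} of the $L$-value modulo $p$, from a number field whose degree is polynomial in $p$.

In the first section we study values at $s=0$ of abelian $L$-series. Such a value is an algebraic number times a regulator. The strong Stark conjecture lets us compute the ideal generated by this number, and what remains is to identify a unit in a cyclotomic field. The Riemann hypothesis is avoided by working with large random primes.

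In the second section we compute $L(1-k,\chi_D)$ in quantum polynomial time, assuming only that there are no Siegel zeros (Theorem~\ref{thm:A}). The unknown units are never found. We follow their residues modulo $p$ along a chain of characters, using complex conjugation and Kummer's reflection in turn. In the third section we give an example, and apply the theorem to sums of five squares.

In the fourth section we compute the central value of any elliptic curve over $\Q$ with complex multiplication, with no hypothesis at all (Theorem~\ref{thm:B}). This covers the congruent number curves and the twists of the CM forms of level $p^2$ in \cite{PT}. It falls short of a full answer to the question in \cite{RV}. Polynomial time requires a table depending on the input length, we do not find the signs of the weight $3/2$ coefficients, and curves without complex multiplication are not treated.

Several of the ideas come from elsewhere. Recovering an integer from its residues at small primes is the plan of Schoof's algorithm. Kedlaya \cite{Ke} obtains zeta functions of curves over finite fields from quantum class group computations, and Tal \cite{Tal} has a quantum algorithm for exact Jacobi sums. Singling out one generator of an ideal by rounding in the unit lattice is the method of \cite{CDPR}. The congruence of \S4 is a form of the one of Coates and Wiles \cite{CW}.

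\section{Units and values of L-series at zero}

\subsection{Conventions}
All algorithms are quantum algorithms with bounded probability of error. For a number field $F\subset\C$, let $s$ bound the degree, the logarithm of the discriminant and the length of the input. In this section \emph{polynomial} means $s^{O(1)}$. By \cite{Shor} we can factor integers, hence find $\Om_F$ and factor ideals.

An element of $F^\times$ is in \emph{compact form} if it is written as a product of powers of elements of $F$, with exponents in binary.

\begin{thm}[{\cite[Theorem 1]{BS}}]\label{thm:BS}
Given $F$ and a finite set $S$ of primes, generators of the group of $S$-units can be computed in compact form, in time polynomial in $s$, $\#S$ and $\max_{\id P\in S}\log\norm\id P$.
\end{thm}

This theorem is unconditional. From a compact form we read off valuations, leading terms of local expansions, and complex logarithms to any precision. Regulators are bounded below, so polynomial precision suffices to express an $S$-unit in terms of the generators. We thus obtain the Galois action on $S$-units. By linear algebra over $\Z$ we also obtain the subgroup of $\Cl(F)$ generated by $S$, and a generator of any given principal ideal.

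\subsection{Random primes}
Let $\xi$ be a Hecke character of $F$ of finite order, whose conductor has norm at most $2^{s^{O(1)}}$. By the prime ideal theorem \cite[Theorems 5.13 and 5.35]{IK}, once $\log x$ exceeds a suitable power of $s$,
\begin{equation}\label{eq:pnt}
\sum_{x<\norm\id P\le 2x}\xi(\id P)\log\norm\id P
=\delta_\xi\,x-\int_x^{2x}t^{\beta-1}dt+O\bigl(xe^{-(\log x)^{1/3}}\bigr).
\end{equation}
Here $\id P$ runs over primes of degree one, and $\delta_\xi$ is $1$ for $\xi=1$ and $0$ otherwise. The integral is present only if $\xi^2=1$ and $L(\cdot,\xi)$ has a real zero $\beta$ close to $1$.

We say that $F$ \emph{has no exceptional zero} if $\zeta_F$ does not vanish on $(1-s^{-c},1)$, where $c$ is a fixed constant.

\begin{lemma}\label{lem:primes}
Suppose $F$ has no exceptional zero. In polynomial time one can
\begin{enumerate}
\item draw a prime of degree one with norm in $(x,2x]$, with probability proportional to $\log\norm\id P$, when $\log x$ is a large enough power of $s$;
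\item find a set of primes that generates $\Cl(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi=1$ the sum \eqref{eq:pnt} is $(1+o(1))x$. Draw an integer $q\in(x,2x]$ and an index $j\le[F:\Q]$. If $q$ is prime and has a $j$-th prime factor of degree one in $F$, return this factor with probability $\log q/\log 2x$. A trial succeeds with probability $\gg1/(s\log x)$, which proves (1).

A proper subgroup of $\Cl(F)$ lies in the kernel of a character $\xi$ of prime order $\ell$. The integral in \eqref{eq:pnt} comes with a minus sign, so each nontrivial power of $\xi$ has mean with real part at most $o(1)$. Hence a random prime lies in the subgroup with probability at most $1/\ell+o(1)\le2/3$. Since $\log\#\Cl(F)$ is polynomial, (2) follows.
\end{proof}

\subsection{The numbers $a(\chi)$}
Let $K$ be $\Q$ or an imaginary quadratic field of class number one. Let $F$ be a totally complex abelian extension of $K$, with group $G$. Let $\chi\ne1$ be a character of $G$ of order $m$, with idempotent $e_\chi$. Its primitive $L$-series vanishes at $0$ to order $e=0$ if $K=\Q$ and $\chi$ is odd, and to order $e=1$ otherwise. When $e=1$, the map
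\[
\ell_\chi(u):=\sum_{\sigma\in G}\bar\chi(\sigma)\log|\sigma u|
\]
on $\C\otimes\Om_F^\times$ factors through the line $e_\chi(\C\otimes\Om_F^\times)$, and is injective on it.

\begin{defi}
If $e=0$ we set $a(\chi):=L(0,\bar\chi)$. If $e=1$ we fix a unit $v$ in compact form with $\ell_\chi(v)\ne0$, and set $a(\chi):=L'(0,\bar\chi)/\ell_\chi(v)$.
\end{defi}

We recall the \emph{strong Stark conjecture} for $\chi$, as stated in \cite[\S1]{Ni}. Let $S$ be a finite set of places of $K$ that contains the infinite and the ramified places, and such that the primes above $S$ generate $\Cl(F)$. Let $U_S$ be the group of $S$-units of $F$, and $X_S$ the group of divisors of degree zero on the places above $S$. Put $\lambda(u)=-\sum_w\log|u|_w\,w$, and choose a $G$-embedding $\phi:X_S\to U_S$. Let $R_\phi$ be the determinant of $\lambda\phi$ on $e_\chi(\C\otimes X_S)$.

The conjecture says that $A_\phi:=R_\phi/L_S^*(0,\bar\chi)$ lies in $\Q(\chi)$ and is Galois equivariant in $\chi$. It says moreover that $A_\phi$ generates the Fitting ideal of the cokernel, divided by that of the kernel, of the $\Z[\chi]$-linear map
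\begin{equation}\label{eq:q}
\bigl(X_S\otimes\Z[\chi](\bar\chi)\bigr)_G\longrightarrow
\bigl(U_S\otimes\Z[\chi](\bar\chi)\bigr)^G
\end{equation}
given by the norm followed by $\phi$. For $K=\Q$ this is a theorem \cite{BG,Fl}.

\begin{prop}\label{prop:ideal}
Suppose that $F$ has no exceptional zero and that the strong Stark conjecture holds for $\chi$. Then $a(\chi)\in\Q(\chi)$, we have $\tau a(\chi)=a(\tau\chi)$ for every automorphism $\tau$, and the ideal $(a(\chi))$ can be computed in polynomial time.
\end{prop}
\begin{proof}
We find $S$ by Lemma~\ref{lem:primes} and $U_S$ by Theorem~\ref{thm:BS}. The modules $X_S$ and $U_S$ are isomorphic over $\Q$. Hence a random combination of a basis of $\Hom_G(X_S,U_S)$, with coefficients up to twice the rank of $X_S$, is injective with probability at least $1/2$. Take it as $\phi$. Then \eqref{eq:q} is given by integer matrices of polynomial size. We factor the orders of its kernel and cokernel and compute their lengths at each prime, which gives $(A_\phi)$.

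Let $S'$ be the set of finite places $\id l\in S$ on whose decomposition group $\chi$ is trivial. For each of them choose a prime $w\mid\id l$ and a generator $x_w$ of a power of $w$. The vectors $e_\chi x_w$, together with $e_\chi v$ if $e=1$, form a basis of $e_\chi(\C\otimes U_S)$. With respect to this basis and the basis given by places, $\lambda$ is triangular. Therefore
\[
R_\phi=\gamma\,\ell_\chi(v)^e\prod_{\id l\in S'}\log\norm\id l,\qquad
L_S^*(0,\bar\chi)=\gamma'L^{(e)}(0,\bar\chi)\prod_{\id l\in S'}\log\norm\id l .
\]
Here $\gamma\in\Q(\chi)$ is found by linear algebra, and $\gamma'$ is the product of the remaining Euler factors. Both are Galois equivariant, and $a(\chi)=\gamma/(\gamma'A_\phi)$.
\end{proof}

\begin{lemma}\label{lem:approx}
If $\chi^2\ne1$, then $a(\chi)$ can be computed with relative error $\epsilon$ in time $(s/\epsilon)^{O(1)}$.
\end{lemma}
\begin{proof}
Each $|\ell_{\tau\chi}(v)|$ is at most $2^{s^{O(1)}}$. Up to a factor of that size, their product is the covolume of a sublattice of the unit lattice, which is at least $2^{-s^{O(1)}}$. So $\ell_\chi(v)$ can be found to any relative precision. By the functional equation it remains to approximate $L(1,\chi)$ and a Gauss sum.

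Apply \eqref{eq:pnt} to $\chi$ over $K$. It shows that the primes of norm greater than $y$ contribute $O(\epsilon)$ to $\log L(1,\chi)$, for some $y$ with $\log y=(s/\epsilon)^{O(1)}$. Prime powers and primes of degree two are summed directly, up to norm $\epsilon^{-2}$. What is left is $\sum_{t\le y}g(t)/t$, where $g(t)=\sum_{\norm\id l=t}\chi(\id l)$ for prime $t$ and $g(t)=0$ otherwise. We have $|g|\le2$, and $g$ is computed from Frobenius elements. So this sum can be estimated from $(\epsilon^{-1}\log y)^{O(1)}$ integers $t$, drawn with probability proportional to $1/t$.

The Gauss sum is a product of values of $\chi$ and of Gauss sums modulo the prime powers $\id l^j$ in the conductor. If $j>1$, then $j\le2\ord_{\id l}(m)+1$ by Hensel's lemma, and the sum has at most $m^6$ terms. If $j=1$, it is a Gauss sum over a finite field. Its argument is then found within $\epsilon$, in time $(s/\epsilon)^{O(1)}$, by the algorithm of van Dam and Seroussi \cite{vDS}.
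\end{proof}

\subsection{The missing unit}
Under the hypotheses of Proposition~\ref{prop:ideal}, we can compute a generator $\beta(\chi)\in\Q(\chi)$ of the ideal $(a(\chi))$. Write
\[
a(\chi)=\beta(\chi)\,u(\chi),\qquad u(\chi)\in\Z[\chi]^\times .
\]
If $\chi^2=1$, then $u(\chi)=\pm1$.

\begin{prop}\label{prop:unit}
Keep these hypotheses, and let $\chi^2\ne1$.
\begin{enumerate}
\item The quotient $u(\chi)/\overline{u(\chi)}$ can be computed in polynomial time.
\item There is a table $T(m)$ of size $m^{O(1)}$, depending only on $m$, with which $a(\chi)$ can be computed in compact form in polynomial time.
\item Without the table, $a(\chi)$ can be computed in time $s^{O(1)}\exp O(\sqrt{m\log m})$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $u=u(\chi)$. Lemma~\ref{lem:approx} gives all the conjugates of $u$ with relative error $\epsilon$. By Kronecker's theorem $u/\bar u$ is a $2m$-th root of unity, and (1) follows.

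Let $\Log x=(\log|\tau x|^2)_\tau$, with $\tau$ running over the infinite places of $\Q(\chi)$. Consider the lattice $\mathcal L=\Log\Z[\chi]^\times$, of rank $t<m$. Suppose a unit $x$ has $1/2<|\tau x|^2<2$ for all $\tau$. Then all conjugates of the algebraic integer $x\bar x-1$ have absolute value less than $1$, so $x\bar x=1$. Thus the nonzero vectors of $\mathcal L$ have length at least $\log2$. By the transference theorem \cite{Ba}, the dual lattice contains independent vectors $w_1,\dots,w_t$ of length at most $t/\log2$.

Let $T(m)$ list the integers $\langle w_i,\Log c\rangle$, as $c$ runs over the usual generators of the cyclotomic units. These units have finite index, so the table determines the $w_i$ to any precision. Taking $\epsilon=m^{-O(1)}$, we find the integers $\langle w_i,\Log u\rangle$ by rounding. They give $\Log u$ to any precision, and hence the exponents of $u$ in a system of fundamental units. The remaining root of unity is determined by the approximate argument of $u$. This proves (2).

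For (3), compute $\mathcal L$ by Theorem~\ref{thm:BS}, and apply block reduction to its dual with block size $b\asymp\sqrt{t\log t}$ (see \cite{GN,AKS,Mi}). In time $2^{O(b)}s^{O(1)}$ this yields $t$ independent vectors of length at most $b^{O(t/b)}t^{O(1)}$. Use them in place of the $w_i$, with $\epsilon^{-1}=\exp O(\sqrt{m\log m})$.
\end{proof}

\section{Dirichlet L-series at negative integers}

Let $D\ne1$ be a fundamental discriminant, and put $d=|D|$. We will use the following consequence of the generalized Riemann hypothesis.
\begin{itemize}
\item[(S)] There is a constant $c$ such that $L(\sigma,\chi_{D'})\ne0$ for $\sigma>1-(\log|D'|)^{-c}$, for all large fundamental discriminants $D'$.
\end{itemize}

Fix a prime $p\ge7$ not dividing $D$, and let $F=\Q(\sqrt D,\zeta_p)$, where $\zeta_j=e^{2\pi i/j}$. Fix also an embedding $\Q(\zeta_{p-1})\subset\Q_p$, and let $\omega$ be the Teichm\"uller character. For $2\le i\le p-2$ with $(-1)^i=\chi_D(-1)$, define
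\[
\theta_i:=\chi_D\,\omega^i,\qquad \rho_i:=\chi_D\,\omega^{1-i}.
\]
Both have conductor $dp$. The first is even, the second is odd, and
\begin{equation}\label{eq:conj}
\bar\theta_i=\theta_{p-1-i},\qquad \bar\rho_i=\rho_{p+1-i}.
\end{equation}

For $\theta=\theta_i$, choose $v$ so that $e_\theta v$ and $e_{\bar\theta}v$ generate the corresponding components of $\Z_p\otimes\Om_F^\times$. A fundamental unit, or a product of two of them, will do. We use the same $v$ for $\theta$ and $\bar\theta$, and take $\beta(\bar\chi)=\overline{\beta(\chi)}$ for every $\chi$. Then $u(\bar\chi)=\overline{u(\chi)}$.

Our aim is to compare $a(\theta_i)$ with $a(\rho_i)$ modulo $p$. Kummer's classical congruence does this, but it may read $0\equiv0$, and we cannot rule out that this happens for every small $p$. We therefore take derivatives at auxiliary primes.

\subsection{The reflection formula}
Fix $i$, and drop it from $\theta_i$ and $\rho_i$. Let $r\ge0$ and $p^M\ge r+2$. Let $q_1,\dots,q_r$ be distinct primes that split completely in $F(\zeta_{p^M})$, and let $q$ be their product. Choose primes $\id Q_l\mid q_l$ of $F$, with valuations $\ord_l$.

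Choose surjections $\log_l:(\Z/q_l)^\times\to\Z/p^M$. Their sum cuts out a cyclic field $H\subset\Q(\zeta_q)$, with Galois group $\Gamma$. Let $[b]\in\Gamma$ be the class of $b$. We map $\Z_p[\Gamma]$ to $\F_p[X]/(X^{r+1})$ by $[b]\mapsto(1+X)^{\sum_l\log_lb}$. The reciprocity map at $\id Q_l$, with values in $\Gamma/\Gamma^p=\F_p$, is
\[
\rec_l(x)=\ord_l(x)\sum_{l'\ne l}\log_{l'}q_l-\log_l\bigl(xq_l^{-\ord_l(x)}\bmod\id Q_l\bigr).
\]

Write $U=\Z_p\otimes\Om_F[1/q]^\times$ additively. Choose a basis $x_1,\dots,x_r$ of $e_\rho U$, and a basis $y_0=e_\theta v,\,y_1,\dots,y_r$ of $e_\theta U$. Set
\[
\kappa(\rho):=\frac{a(\rho)}{\det(\ord_lx_j)},\qquad
\kappa(\theta):=\frac{a(\theta)}{\det(\ord_ly_j)_{l,j\ge1}}.
\]
Let $c_q$ be the norm of $1-\zeta_{dpq}$ to $FH$, and let
\[
\Theta_q:=\sum_{b\in(\Z/dpq)^\times}B_1(b/dpq)\,\bar\rho(b)\,[b]\in\Z_p[\Gamma],
\]
where $0<b<dpq$. For $r=0$ the classical formulas give $\Theta_1=-a(\rho)$ and $e_\theta c_1=-2a(\theta)y_0$.

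The refined class number formula conjectured by Gross, Darmon, Mazur--Rubin and Sano is a theorem for abelian fields \cite[Theorem 1.1 and Corollary 1.2]{BKS}. We take its $\rho$-component for $FH/F$, and its $\theta$-component for the maximal real subfields. The auxiliary set $T$ of loc.\ cit.\ can be chosen to contribute a unit, since $\rho,\theta\ne\omega$. The formula then says that $\kappa(\rho),\kappa(\theta)\in\Z_p$, and that modulo $(p,X^{r+1})$
\begin{align}
\Theta_q&=\pm\kappa(\rho)\det(\rec_lx_j)\,X^r,\label{eq:odd}\\
\sum_{\gamma\in\Gamma}\gamma e_\theta c_q\otimes\gamma^{-1}
&=\pm2\kappa(\theta)\det\begin{pmatrix}y_j\\ \rec_ly_j\end{pmatrix}\otimes X^r.\label{eq:even}
\end{align}
The last matrix has columns $j=0,\dots,r$, and its first row is followed by the rows $l=1,\dots,r$.

The field $H'=H(\sqrt D)$ is unramified at $p$. Let $x\in FH$ be a unit above $p$, and write $x=h(\zeta_p)$ with $h$ a polynomial over $\Z_p\otimes\Om_{H'}$. Kummer's homomorphism is
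\[
\delta_i(x):=\Bigl(\frac{d}{dz}\Bigr)^i\log h(e^z)\Big|_{z=0}\in\Om_{H'}/p .
\]
It is well defined because $i\le p-2$, and it satisfies $\delta_i(\sigma x)=\omega^i(\sigma)\,\sigma\delta_i(x)$.

\begin{prop}\label{prop:link}
We have
\[
\sqrt D\,\kappa(\rho)\det(\rec_lx_j)\equiv
\pm4d^i\,\kappa(\theta)\det\begin{pmatrix}\delta_i(y_j)\\ \rec_ly_j\end{pmatrix}\pmod p .
\]
\end{prop}
\begin{proof}
Put $f=dq$ and $g(t)=f^{i-1}B_i(t/f)/i\in\Z_p$. Let $\xi$ be a primitive $f$-th root of unity. From
\[
\frac{d}{dz}\log(1-\xi e^z)=\sum_{t=1}^f\frac{\xi^te^{tz}}{e^{fz}-1}
\]
we get $\delta_i(1-\xi\zeta_p)=\sum_tg(t)\xi^t$.

Now write $\zeta_{fp}=\xi\zeta_p^{f'}$, where $f'\equiv f^{-1}\equiv d^{-1}\pmod p$. Then $\delta_i$ takes the left side of \eqref{eq:even} to
\[
\frac1{2d^i}\sum_{t=1}^fg(t)\sum_{b\in(\Z/f)^\times}\chi_D(b)\,\xi^{tb}\,[b]^{-1}.
\]
If $(t,d)>1$, the inner sum is zero because $\chi_D$ is primitive. If $q_l\mid t$, it is a multiple of $\sum_{\gamma\in\Gamma}\gamma=X^{p^M-1}=0$. For the other $t$ it equals $\chi_D(t)[t]\,\mathcal G$, where $\mathcal G$ is its value at $t=1$. Note that $\mathcal G\equiv\pm\sqrt D\pmod X$.

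It remains to see that
\begin{equation}\label{eq:kummer}
\sum_{(t,f)=1}g(t)\chi_D(t)[t]\equiv\Theta_q\pmod p .
\end{equation}
Choose $b$ prime to $fp$ with $\theta(b)\ne1$. Integrate $t^{i-1}\chi_D(t)[t]$ and $\omega^{i-1}(t)\chi_D(t)[t]$ against the Bernoulli measure regularized at $b$. The integrands are congruent modulo $p$, since $i\ge2$. The integrals are the two sides of \eqref{eq:kummer}, each multiplied by a factor congruent to the unit $1-\theta(b)[b]$. This proves \eqref{eq:kummer}, and the Proposition follows from \eqref{eq:odd} and \eqref{eq:even}.
\end{proof}

\begin{lemma}\label{lem:choose}
Assume \textup{(S)}. In time polynomial in $p$ and $\log d$, one can find $r$ and $\id Q_1,\dots,\id Q_r$ for which the left side in Proposition~\ref{prop:link} is nonzero modulo $p$.
\end{lemma}
\begin{proof}
Let $C=e_\rho(\Z_p\otimes\Cl(F))$. Put $r=\dim C/p$, and take $M\ge1$ minimal with $p^M\ge r+2$. Let $V$ be the $\rho$-component of the group of $x\in F^\times/F^{\times p}$ whose valuations are all divisible by $p$. As $\rho$ is odd and different from $\omega$, units contribute nothing to $V$. Hence $V\cong C[p]$ has dimension $r$.

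By class field theory and Kummer theory,
\[
W=C/p\oplus\Hom(V,\mu_p)
\]
is the Galois group of an extension of $F$ unramified outside $p$. Indeed, $G$ acts on the two summands through the distinct characters $\rho$ and $\theta$. These characters are nontrivial, so the extension is disjoint from $F(\zeta_{p^M})$.

The field $F(\zeta_{p^M})$ has polynomial degree, and by (S) it has no exceptional zero. Draw $r$ of its primes by Lemma~\ref{lem:primes}, and let the $\id Q_l$ be the primes of $F$ below them. The group $W$ has odd order, and $\log\#W$ is polynomial. So for a suitable $x$, \eqref{eq:pnt} shows that the Frobenius elements are nearly uniform in $W$. With probability greater than $1/2$ they give a basis of each summand, and this can be checked.

In that case the matrix $(\ord_lx_j)$ has cokernel $C$. By the theorem of Mazur and Wiles \cite{MW}, $\#C$ and $a(\rho)$ have the same $p$-adic valuation, so $\kappa(\rho)$ is a unit. Since $C$ needs $r$ generators, the matrix is zero modulo $p$. Thus the $x_j$ form a basis of $V$, and $\rec_lx_j$ is their Kummer pairing with the Frobenius of $\id Q_l$, up to a nonzero factor depending on $l$. Hence $\det(\rec_lx_j)\ne0$.
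\end{proof}

\subsection{The chain of characters}

\begin{thm}\label{thm:A}
Assume \textup{(S)}. There is a quantum algorithm that, given $D$ and $k\ge2$, computes the rational number $L(1-k,\chi_D)$ in time polynomial in $k$ and $\log|D|$.
\end{thm}
\begin{proof}
The value is zero unless $(-1)^k=\chi_D(-1)$, which we assume. Let $p>2k+1$ be a prime not dividing $D$. Denote by $\nu(\chi)$ the class of $u(\chi)$ in $\F_p^\times/\{\pm1\}$. We can make two moves in polynomial time:
\begin{enumerate}
\item[(a)] pass from $\nu(\chi)$ to $\nu(\bar\chi)$, by Proposition~\ref{prop:unit}~(1);
\item[(b)] pass from $\nu(\theta_i)$ to $\nu(\rho_i)$, or back.
\end{enumerate}
For (b), choose primes as in Lemma~\ref{lem:choose}, and substitute $a=\beta u$ in Proposition~\ref{prop:link}. Both sides are nonzero, and every factor other than $u(\rho_i)$ and $u(\theta_i)$ can be computed by Theorem~\ref{thm:BS}.

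Let $i_0$ be whichever of $(p-1)/2$ and $(p+1)/2$ has the parity of $k$. In the first case $\theta_{i_0}$ is quadratic, and in the second case $\rho_{i_0}$ is. A quadratic character has $\nu=1$, so by (b) we know $\nu(\rho_{i_0})$. In view of \eqref{eq:conj}, we can go down in steps of two:
\[
\rho_{i+2}\xrightarrow{\ (a)\ }\rho_{p-1-i}\xrightarrow{\ (b)\ }\theta_{p-1-i}
\xrightarrow{\ (a)\ }\theta_i\xrightarrow{\ (b)\ }\rho_i .
\]
After fewer than $p$ steps we reach $\nu(\rho_k)$, and all indices stay between $2$ and $p-2$. By \eqref{eq:kummer} with $q=1$, we have $L(1-k,\chi_D)\equiv a(\rho_k)\pmod p$. So we have found $L(1-k,\chi_D)^2$ modulo $p$.

The formula in terms of Bernoulli polynomials shows that $dk\,(k+1)!\,L(1-k,\chi_D)$ is an integer of size $(kd)^{O(k)}$. Its square is therefore determined by the primes $p\ll k\log(kd)$. Its sign is $(-1)^{\lfloor k/2\rfloor}$, by the functional equation.
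\end{proof}

\begin{remark}
Hypothesis (S) is needed only for $D$ and for the discriminants $\pm Dp$. By Landau's theorem, the discriminants with a Siegel zero grow doubly exponentially. So for fixed $k$ the Theorem holds with no hypothesis for all but $O(\log Y)$ of the discriminants $|D|\le Y$.
\end{remark}

\section{Example: sums of five squares}

The fifth power of Jacobi's theta series is an Eisenstein series. For square free $n>1$, the number of representations of $n$ as a sum of five squares is (see \cite{Co})
\[
r_5(n)=\begin{cases}
-120\,L(-1,\chi_n)&\text{if $n\equiv1\pmod 8$,}\\
-280\,L(-1,\chi_n)&\text{if $n\equiv5\pmod 8$,}\\
-40\,L(-1,\chi_{4n})&\text{if $n\equiv2,3\pmod 4$.}
\end{cases}
\]
Other $n$ reduce to these through the Hecke operators. Under (S), we can thus count the lattice points on a sphere in $\R^5$ in quantum polynomial time. The same holds for seven squares, and for all of Cohen's numbers $H(k,n)$.

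Take $D=5$, $k=2$ and $p=11$, and put $z=\omega(2)$. The chain is
\[
\rho_6\to\theta_6\to\theta_4\to\rho_4\to\rho_8\to\theta_8\to\theta_2\to\rho_2 .
\]
It starts at $\rho_6=\chi_{-55}$, where $a(\rho_6)=4$ is a class number. For so small a discriminant we can sum directly, and we find
\[
a(\rho_i)=-2z^{i-1}(1-z^{i-1}).
\]

For $i=2,4,8$ this number generates the ideal $(2)$ of $\Z[\zeta_5]$. Take $\beta=2$. Then $u(\rho_i)$ is a unit of infinite order, which the ideal does not see. On the other hand $u(\rho_4)/u(\rho_8)=-z^9$ is a root of unity, and this is all that move (a) uses.

The residues of $a(\rho_6)$, $a(\rho_4)$, $a(\rho_8)$, $a(\rho_2)$ modulo $11$ are $4,2,7,4$. The last one agrees with $L(-1,\chi_5)=-2/5$, that is, with $r_5(5)=112$.

\section{Central values for curves with complex multiplication}

Let $E/\Q$ be an elliptic curve with complex multiplication, given by an integral equation $y^2=x^3+Ax+B$ of length $n$. After an isogeny of degree at most $3$, we may assume that its endomorphism ring is the maximal order of $K$. Let $\Omega\Om_K$ be the period lattice of $dx/2y$. Let $\psi$ be the Hecke character of $E$, with conductor $\id f=(f)$, and let $N$ be the conductor of $E$. By Damerell's theorem
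\[
\Lambda:=L(E,1)/\Omega=L(\bar\psi,1)/\Omega
\]
lies in $K$. The real period $\Omega_E$ of a minimal model is an easily computed multiple of $\Omega$, so it is enough to find $\Lambda$.

\begin{lemma}\label{lem:height}
The number $N^3\Lambda$ lies in $\Om_K$ and has absolute value $2^{O(n)}$.
\end{lemma}
\begin{proof}
The bound follows from $L(E,1)\ll N$ and $|\Omega|^{-1}\ll|A|^{1/4}+|B|^{1/6}$.

The number $f\Lambda$ is a sum of values of the Eisenstein function $E_1$ at primitive $\id f$-torsion points \cite[\S7]{Ru}. Let $P$ be such a point, of order $t\mid N$. By the addition law for the Weierstrass zeta function, $-tE_1(P)$ is the sum of the slopes of the lines through $P$ and $jP$, for $1\le j\le t-2$. The square of such a slope is $x(P)+x(jP)+x((j+1)P)$, and each $t^2x(jP)$ is an algebraic integer. Hence $t^2E_1(P)$ is integral.
\end{proof}

Let $p\ge13$ be a prime that splits in $K$ and does not divide the discriminant of the equation. Let $\id p\mid p$, and put $\pi=\psi(\id p)$. The field $F=K(E[\id p])$ is cyclic of degree $p-1$ over $K$. It is totally ramified at $\id p$ and unramified at $\bar{\id p}$. It can be constructed from the $p$-division polynomial, with $s=(pn)^{O(1)}$.

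Fix an embedding $\Q(\zeta_{p-1})\subset\Q_p=K_{\id p}$. Let $\chi$ be the character of $\Gal(F/K)$ with $\chi(\id b)\equiv\psi(\id b)\pmod{\id p}$. It is faithful, and its conductor is $\id{fp}$.

\begin{lemma}\label{lem:nozero}
The field $F$ has no exceptional zero.
\end{lemma}
\begin{proof}
The function $\zeta_F$ is the product of the $L$-series of the powers of $\chi$. For the powers that are not real, the classical zero free region suffices. The two real ones give the zeta function of the quartic field $F_2$ between $K$ and $F$.

By \cite[Lemma 8]{St}, a real zero of $\zeta_{F_2}$ within $(96\log|\mathrm{disc}\,F_2|)^{-1}$ of $1$ is a zero of the zeta function of a quadratic subfield. Now $F_2/K$ is ramified at $\id p$ and not at $\bar{\id p}$. So $F_2$ is not Galois over $\Q$, and its only quadratic subfield is $K$. There are just nine possibilities for $K$.
\end{proof}

\begin{lemma}\label{lem:stark}
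The strong Stark conjecture holds for $\chi$.
\end{lemma}
\begin{proof}
Rationality and equivariance follow from Kronecker's limit formula. The equality of ideals at the primes above $\ell$ is equivalent to the $\ell$-part of the Tamagawa number conjecture for $\chi$ \cite[\S3]{BF}. For $\ell\nmid[F:K]$ this is proved in \cite{BH}.

Let $\ell\mid p-1$. We claim that $\chi(\id l)\ne1$ for every $\id l\mid\ell$ at which $\chi$ is unramified. If $\norm\id l=\ell$, then
\[
0<\norm(\psi(\id l)-1)\le(\sqrt\ell+1)^2<p,
\]
because $\ell<p/2$ and $p\ge13$. If $\ell$ is inert, then $\psi(\id l)=-\ell\not\equiv1\pmod p$. This proves the claim.

We now use the main conjecture of Johnson-Leung and Kings \cite[\S5]{JK}, which holds for every prime $\ell$. Let $\eta$ be $\chi$ or $\bar\chi$. Let $\mathcal R$ be the Iwasawa algebra of the $\Z_\ell^2$-extension of $K$, with coefficients in $\Z_\ell\otimes\Z[\chi]$. Their theorem says that the elliptic units, divided by the smoothing factor $\norm\id a-\sigma_{\id a}$, give a basis of
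\[
\mathrm{Det}^{-1}_{\mathcal R}\,R\Gamma\bigl(\Om_K[1/\ell\id{fp}],\mathcal R(\eta)(1)\bigr).
\]

Specialize at the augmentation of $\mathcal R$, where the smoothing factor does not vanish. By the limit formula, this basis becomes the zeta element of $\eta$ with the Euler factors above $\ell$ removed. By the claim these factors are nonzero, and the specialized complex has $H^1$ of rank one and finite $H^2$. Determinants commute with base change, so the zeta element is a basis of the inverse determinant of that complex. This is the Tamagawa number conjecture in the form of \cite[\S2.3]{JK}.
\end{proof}

Let $\id P$ be the prime of $F$ above $\id p$, and let $Q_0\in E[\id p]$ be the point with parameter $\Omega/\pi$. Then $t_0=-x(Q_0)/y(Q_0)$ is a uniformizer at $\id P$. For a unit $u$ of $F$, define $\delta(u)\in\F_p$ by
\[
u\equiv u_0\bigl(1+\delta(u)t_0\bigr)\pmod{\id P^2},\qquad u_0\in\Z .
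\]
Then $\delta$ is a homomorphism, and $\delta(\sigma u)=\chi(\sigma)\delta(u)$. So it factors through $e_\chi(\Z_p\otimes\Om_F^\times)$, which is free of rank one. Choose a fundamental unit $v$ such that $e_\chi v$ generates this module, and use it to define $a(\chi)$.

\begin{prop}\label{prop:cw}
We have $a(\chi)\in\Z_p$, and
\[
2\Lambda\equiv-a(\chi)\,\delta(v)\pmod{\id p}.
\]
\end{prop}
\begin{proof}
Let $\id a=(\alpha)$, where $\alpha\in\Z$ satisfies $\alpha\equiv1\pmod{6N}$ and $\alpha\equiv2\pmod p$. Then $\norm\id a-\psi(\id a)=\alpha^2-\alpha$ is prime to $p$. With $\Delta$ the discriminant of the equation, put
\[
\vartheta:=\alpha^{-12}\Delta^{\norm\id a-1}\prod_{0\ne P\in E[\id a]}(x-x(P))^{-6},
\qquad
R(Q):=\prod_{P}\vartheta(P+Q).
\]
In the second product $P$ runs over the conjugates over $K$ of the point with parameter $\Omega/f$.

We use the following facts from \cite{CW}, \cite[\S7]{Ru} and \cite[Ch.~II]{dS}.
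\begin{enumerate}
\item The expansion of $R$ in the parameter $t=-x/y$ lies in $\Z_p[[t]]^\times$. Its logarithmic derivative at $0$ is $12f(\norm\id a-\psi(\id a))\Lambda$.
\item The value $\vartheta(\Omega/f\pi)$ is a unit of the ray class field of conductor $\id{fp}$. By Kronecker's limit formula, its norm $\varepsilon$ to $F$ satisfies
\[
\ell_\chi(\varepsilon)=-6(\norm\id a-\chi(\id a))L'(0,\bar\chi).
\]
\end{enumerate}

Write $1=b\pi+b'f$ in $\Om_K$, so that $\Omega/f\pi=b\Omega/f+b'\Omega/\pi$. The Frobenius at $\id p$ takes $b\Omega/f$ to $\Omega/f$, so these two points are conjugate. Since $F$ is disjoint over $K$ from the ray class field of conductor $\id f$, it follows that $\varepsilon=R(b'Q_0)$. As $b'f\equiv1\pmod{\id p}$, fact (1) gives
\[
\delta(\varepsilon)\equiv12(\norm\id a-\psi(\id a))\Lambda .
\]

Fact (2) gives $e_\chi\varepsilon=-6(\norm\id a-\chi(\id a))\,a(\chi)\,e_\chi v$. This shows that $a(\chi)\in\Z_p$. Apply $\delta$, and cancel the common factor.
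\end{proof}

\begin{thm}\label{thm:B}
There is a quantum algorithm that, given an equation of length $n$ for an elliptic curve $E/\Q$ with complex multiplication, computes the rational number $L(E,1)/\Omega_E$ in time $\exp O(\sqrt{n\log n})$. There are tables of size $n^{O(1)}$, depending only on $n$, with which it runs in time $n^{O(1)}$.
\end{thm}
\begin{proof}
For each $\id p$ as above, Lemmas~\ref{lem:nozero} and~\ref{lem:stark} allow us to apply Proposition~\ref{prop:unit} with $m=p-1$. It gives $a(\chi)$, and then Proposition~\ref{prop:cw} gives $\Lambda$ modulo $\id p$.

The admissible primes $p\le Cn$ have product $\exp(Cn/2-O(n))$. For a large constant $C$, Lemma~\ref{lem:height} shows that $N^3\Lambda$ is the smallest element of its residue class modulo $\prod\id p$. We find it by lattice reduction in dimension two.

The running times are those of Proposition~\ref{prop:unit} with $m\le Cn$. The table for $n$ consists of the $T(m)$ with $m\le Cn$.
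\end{proof}

\begin{coro}
The following can be computed within the same bounds:
\begin{enumerate}
\item the order of the Tate--Shafarevich group of a CM curve $E/\Q$ with $L(E,1)\ne0$;
\item for odd square free $t$, the absolute value of
\[
2\,\#\{2x^2+y^2+32z^2=t\}-\#\{2x^2+y^2+8z^2=t\};
\]
\item the absolute values of the coefficients $c(d)$ in the Gross formula of \cite[\S4]{PT}, for the rational CM newforms of level $p^2$, where $p=7$, $11$, $19$, $43$, $67$, $163$.
\end{enumerate}
\end{coro}
\begin{proof}
For the curves in (1), the formula of Birch and Swinnerton-Dyer is a theorem \cite{BuF}. Its other terms are found by Tate's algorithm and by computing the torsion. The squares of the numbers in (2) and (3) are explicit multiples of central values of CM curves, by \cite{Tu} and \cite{PT2}.
\end{proof}

\begin{remark}
The chain of \S2 does not remove the table from Theorem~\ref{thm:B}. Its two moves, taken together, multiply a character by $\omega$. This brings $\chi_D\omega^i$ to a quadratic character, whereas every $\chi\omega^i$ still has order $p-1$.
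\end{remark}

\end{document}
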